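# Efficient equilibria in relay pricing games: a short proof by reweighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xi and Yeh proved that, in their multi-hop relay pricing game, the socially optimal routing is induced by an equilibrium. We give a short, self-contained proof that includes both of their refinements, focality and honest pricing. The game is invariant under reweighting by node potentials. After a suitable reweighting, the optimal routing minimizes every link cost separately, and bidding zero is an equilibrium. We also shorten the proofs of their efficiency criterion and their oligopoly price-of-anarchy bound.

## 1. Previous work and what is new

The main theorem of Xi and Yeh [1, Theorem 8] says that the socially optimal routing of a general relay network is induced by an equilibrium. Under their conventions, this equilibrium must be *focal* and must use *honest pricing* toward nodes that carry no traffic.

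Their proof [1, Appendix A] is the only one I know for general networks. It uses a characterization of best responses (Lemma 1) and four lemmas on the convexity and derivatives of aggregated price functions (Lemmas 3–6). It then solves each relay's multivariate profit maximization by dividing the feasible box into two regions. One region is handled with an auxiliary objective, and the other by a case analysis of first-order conditions.

In later work, Xiao and Yeh [2] study parallel networks and quote the existence result for that case. Papadimitriou and Valiant [3] prove efficiency results for a related game whose players are edges.

**What is new is the proof.** We observe that reweighting by node potentials is a symmetry of the whole game, including both refinements. This reduces the theorem to the case in which each link already operates at its own minimum cost. In that case zero bids work: a relay cannot charge more, because a rival is free, and it cannot spend less, because all its costs are minimal.

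No best-response characterization or multivariate optimization is needed, and no result of [1] is used. The equilibrium obtained is Xi and Yeh's marginal cost pricing. The proof also dispenses with several of their hypotheses, listed in Section 2.

Reweighting is a classical device in network algorithms [4, 5], and a similar invariance underlies potential-based reward shaping [6]. The potentials are the usual optimality certificate for convex flows [7]. That a rival's price caps one's own is Bertrand's argument.

Section 3 contains the entire proof of the main theorem. Sections 4 and 5 treat two further results of [1] and are not needed for it.

## 2. The game and the theorem

**Network.** We have a finite acyclic digraph with source $s$ and destination $w$, in which every node lies on an $s$–$w$ path. The other nodes are *relays*. Let $O_h$ be the set of out-neighbors of $h$. As in [1], we assume:

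> For each $h\ne w$, either $O_h=\{w\}$ or $O_h$ contains at least two relays.

Each link $e$ has a convex $C^1$ cost $D_e:[0,\infty)\to\mathbb R$, normalized by $D_e(0)=0$. A *routing* $f$ is a nonnegative $s$–$w$ flow of a given value $R>0$. It is *optimal* if it minimizes $\sum_e D_e(f_e)$. An optimal routing exists by compactness.

For $h\ne w$, let $r_h$ be the flow out of $h$. Call $h$ *active* if $r_h>0$, and *idle* otherwise. A link $e$ is *used* if $f_e>0$.

**Bids.** Each relay $i$ offers each predecessor $h$ a *bid*, which is a $C^1$ function $B_{hi}$ with $B_{hi}(0)=0$. If $h$ sends $t$ units to $i$, then $h$ pays $B_{hi}(t)$ and $i$ pays the link cost $D_{hi}(t)$. This is the accounting adopted in [1, §II-D], where a bid is the integral from $0$ of a marginal price. The destination is passive: $B_{hw}=D_{hw}$.

A *split* of $t$ at $h$ is a nonnegative vector $(y_k)_{k\in O_h}$ with sum $t$. It costs $\sum_k B_{hk}(y_k)$. Let $C_h(t)$ be the least cost of a split of $t$. For a relay $i\in O_h$, let $C_h^{-i}(t)$ be the least cost of a split of $t$ with $y_i=0$.

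If relay $i$ receives amounts $x=(x_h)_h$ from its predecessors, its cost is
$$K_i(x)=\sum_h D_{hi}(x_h)+C_i\Big(\sum_h x_h\Big),$$
and its profit is $\sum_h B_{hi}(x_h)-K_i(x)$. Write $f^i=(f_{hi})_h$.

**Equilibrium** [1, Definitions 1–2]. The pair $(B,f)$ is an *equilibrium* if the following hold.

- **(E1)** For each $h\neq w$, the vector $(f_{hk})_k$ is a cheapest split of $r_h$.
- **(E2)** No relay can increase its profit by changing its bids, when each predecessor $h$ responds with a cheapest split of the same amount $r_h$.

**Honest pricing** [1, §IV]. The pair is *honest* if the following holds.

- **(H)** For each idle $h$ and each relay $i\in O_h$,
$$B_{hi}(t)=D_{hi}(t)+C_i(r_i+t)-C_i(r_i).$$

**Focality** [1, Definition 5]. For $0\le t\le r_h$, put
$$V_{hi}(t)=C_h^{-i}(r_h)-C_h^{-i}(r_h-t).$$
This is what $h$ saves elsewhere by sending $t$ units to $i$. The pair is *focal* if the following hold for every relay $i$.

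- **(F1)** For each predecessor $h$, we have $B_{hi}\ge V_{hi}$ on $[0,r_h]$, with equality on $[0,f_{hi}]$.
- **(F2)** The vector $f^i$ maximizes $\sum_h V_{hi}(x_h)-K_i(x)$ over $\prod_h[0,r_h]$.

**Theorem 1** (Xi–Yeh). *For every optimal routing $f$, there are bids $B$ such that $(B,f)$ is an honest focal equilibrium.*

We prove (E2) for every way of breaking ties after a deviation, and even against discontinuous deviating bids. The following assumptions of [1] are not needed: that costs are increasing and strictly convex, that there is no link $(s,w)$, and that no sibling of a node is also its predecessor.

## 3. Proof of Theorem 1

### Step 1. Reweighting does not change the game

Given numbers $p_v$ with $p_w=0$, replace all costs and all possible bids as follows:
$$D_{hk}(t)\mapsto D_{hk}(t)-(p_h-p_k)t,\qquad B_{hk}(t)\mapsto B_{hk}(t)-p_ht. \tag{1}$$
This is invertible, and it preserves convexity, smoothness and the identity $B_{hw}=D_{hw}$.

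We have subtracted $p_ht$ from the cost of every split of $t$ at $h$. So the cheapest splits are unchanged, and each of $C_h(t)$, $C_h^{-i}(t)$ and $V_{hi}(t)$ decreases by $p_ht$. The cost $K_i(x)$ decreases by
$$\sum_h(p_h-p_i)x_h+p_i\sum_hx_h=\sum_hp_hx_h,$$
exactly as the revenue of $i$ does. Hence all profits are unchanged, and so is the objective in (F2). In (H) and (F1), both sides decrease by $p_ht$. All five conditions are therefore invariant.

### Step 2. Reweight so that every link is at its own minimum

Give each link $e$ the length $\ell_e=D_e'(f_e)$, and let $p_v$ be the length of a shortest path from $v$ to $w$. Every used link lies on an $s$–$w$ path of used links. Such a path is shortest, since otherwise moving a little flow from it to a shorter path would lower the total cost. Thus
$$\ell_{hk}+p_k\ge p_h,\quad\text{with equality if }(h,k)\text{ is used}. \tag{2}$$

Apply (1) with this $p$. By (2), the new convex cost $D_e$ has nonnegative derivative at $f_e$, and the derivative is zero if $f_e>0$. So we may assume that
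$$f_e\text{ minimizes }D_e\text{ on }[0,\infty),\text{ for every link }e. \tag{3}$$

### Step 3. Bid zero

Take the nodes $h\ne w$ in reverse topological order. If $h$ is active, every relay $i\in O_h$ bids $B_{hi}\equiv0$. If $h$ is idle, define $B_{hi}$ by (H), which involves only bids already defined. We claim inductively that, on $[0,\infty)$,
$$f_{hk}\text{ minimizes }B_{hk}\text{ for every }k\in O_h,\qquad r_h\text{ minimizes }C_h. \tag{4}$$

The first assertion is trivial for a zero bid, and it is (3) when $k=w$. For an honest bid we have $f_{hk}=0$, and both $D_{hk}(t)$ and $C_k(r_k+t)$ are smallest at $t=0$, by (3) and induction.

The split $(f_{hk})_k$ thus minimizes each term of its cost, so it costs no more than any split of any amount. This proves the second assertion, and also **(E1)**.

By (3) and (4), the vector $f^i$ minimizes every term of $K_i$. Hence
$$\text{each relay }i\text{ has revenue }0\text{ and the least possible cost }K_i. \tag{5}$$

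**(E2).** Suppose that $i$ deviates to bids $Q_h$ and receives amounts $x_h$. If $h$ is idle, then $Q_h(x_h)=Q_h(0)=0$. If $h$ is active, then $Q_h(x_h)\le0$, since $h$ could move $x_h$ to another relay for free. So the revenue of $i$ is at most $0$, and by (5) it gains nothing.

**(F1) and (F2).** Let $h$ be active. The function $C_h^{-i}$ is nonincreasing, because extra traffic can go to a free rival of $i$. By (4), it attains its least possible value, $\sum_{k\ne i}B_{hk}(f_{hk})$, at $r_h-f_{hi}$. It is therefore constant from that point on. Hence $V_{hi}\le0=B_{hi}$, with equality on $[0,f_{hi}]$. If $h$ is idle, only $t=0$ occurs, and both functions vanish there. This proves (F1).

The vector $f^i$ now maximizes every $V_{hi}$ and minimizes $K_i$, which gives (F2).

### Step 4. The honest bids are admissible

It remains to check that the bids defined by (H) are $C^1$. Along the induction of Step 3, it suffices to show that $C_h$ is convex and $C^1$ whenever all the $B_{hk}$ are.

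Convexity follows by averaging splits. For $t>0$, take a cheapest split $y$ of $t$ and a coordinate $y_k>0$. Varying that coordinate alone gives
$$C_h'(t+)\le B_{hk}'(y_k)\le C_h'(t-),$$
and convexity forces equality. At zero, $C_h(t)=t\min_kB'_{hk}(0)+o(t)$. So $C_h$ is convex and differentiable on $[0,\infty)$, and hence $C^1$. ∎

### Remarks

1. Undoing the reweighting turns a zero bid into $B_{hi}(t)=p_ht$. This is the marginal cost pricing of [1].

2. The elastic source of [1, §V] is modeled there by an extra link $(s,w)$ with a convex cost on $[0,R]$. Extend that cost along its tangent at $R$, and Theorem 1 applies.

3. The proof also covers costs that tend to $+\infty$ at a finite capacity, such as the queueing cost $t/(c-t)$, provided some routing has finite cost. Give such a cost the value $+\infty$ from its capacity onward. Steps 1–3 are unchanged, and Step 4 applies on the interval where $C_h$ is finite.

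## 4. Everywhere competitive equilibria are efficient

A routing is *everywhere competitive* if every active node uses a link to $w$ or uses at least two outgoing links. The next result is [1, Theorem 9], proved there through four further lemmas and separate arguments along used and unused paths. We instead verify (2) one link at a time.

As in [1], bids here may be merely continuous and piecewise $C^1$.

**Theorem 2** (Xi–Yeh). *If $(B,f)$ is an honest focal equilibrium and $f$ is everywhere competitive, then $f$ is optimal.*

*Proof.* Put $\ell_e=D'_e(f_e)$. It suffices to find $p$ with $p_w=0$ that satisfies (2). Indeed, (1) subtracts the same constant $p_sR$ from the cost of every routing, and afterwards (3) holds.

For a used link $e$, let $b_e$ be the left derivative of $B_e$ at $f_e$. For each active $h$, fix a used link $(h,j)$ and put $p_h=b_{hj}$. For each idle $h$, put $p_h=\min_kB'_{hk}(0+)$. We first show that
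$$C_h(r_h+\varepsilon)-C_h(r_h)\le p_h\varepsilon+o(|\varepsilon|)\qquad(\varepsilon\to0,\ r_h+\varepsilon\ge0). \tag{6}$$

If $h$ is idle, send $\varepsilon$ along a link attaining the minimum. If $h$ is active and either $\varepsilon<0$ or $j=w$, change $f_{hj}$ by $\varepsilon$. In the remaining case, keep $f_{hj}$ fixed and split the rest as cheaply as possible among the other links. By (E1) and (F1), the extra cost is
$$V_{hj}(f_{hj})-V_{hj}(f_{hj}-\varepsilon)=b_{hj}\varepsilon+o(\varepsilon).$$
This proves (6).

For idle $h$, conditions (H) and (6) give $p_h\le B'_{hi}(0+)\le\ell_{hi}+p_i$ for each relay $i\in O_h$. For $i=w$ the same inequalities are immediate. So (2) holds at idle nodes.

For active $h$ and $i\in O_h$, we claim:

- **(a)** $\ell_{hi}+p_i\le b_{hi}$ if $(h,i)$ is used.
- **(b)** $b_{hk}\le\ell_{hi}+p_i$ if $(h,k)$ is used and $k\ne i$.

If $i=w$, then (a) is an equality, and (b) follows from (E1) by moving a little flow from $k$ to $w$. If $i$ is a relay, then (F2) and (6) give, for feasible $\varepsilon$,
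$$V_{hi}(f_{hi}+\varepsilon)-V_{hi}(f_{hi})\le(\ell_{hi}+p_i)\varepsilon+o(|\varepsilon|).$$
For $\varepsilon<0$, the left side is $b_{hi}\varepsilon+o(|\varepsilon|)$ by (F1), which gives (a). For $\varepsilon>0$, it equals
$$C_h^{-i}(r_h-f_{hi})-C_h^{-i}(r_h-f_{hi}-\varepsilon).$$
By (E1), this is at least $B_{hk}(f_{hk})-B_{hk}(f_{hk}-\varepsilon)$, which gives (b).

Together, (a) and (b) show that $b_{hk}$ has the same value $p_h$ on all used links out of $h$. By competitiveness, for each $i\in O_h$ either some other link out of $h$ is used, or $i=w$ and $(h,w)$ is used. In both cases $p_h\le\ell_{hi}+p_i$. By (a), equality holds on used links. This is (2). ∎

## 5. The price of anarchy in an oligopoly

An *oligopoly* consists of $N\ge2$ parallel paths $s\to i\to w$, with strictly increasing path costs $\Lambda_i=D_{si}+D_{iw}$. Its *price of anarchy* is the worst ratio of the cost of an equilibrium, focal or not, to the optimal cost.

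Xi and Yeh bound this ratio after analyzing competitive and monopolistic equilibria separately [1, Lemma 2 and Theorems 2–5]. A single deviation avoids that analysis: bid for all the traffic. Such sole-source deviations are familiar from split-award auctions [8]. The concavity estimate and the extremal bids below come from [1].

**Theorem 3** (Xi–Yeh). *If every $\Lambda_i'$ is concave, the price of anarchy is at most $N$, and this bound is attained. With convex $\Lambda_i'$, it is unbounded for each fixed $N$.*

*Proof.* Fix an equilibrium, with total payment $T=C_s(R)$ and profits $\pi_j$. Each $\pi_j\ge0$, because $j$ could bid $\Lambda_j$. The social cost is $T-\sum_j\pi_j$.

We show that any relay $i$ can win all the traffic at price $T-\varepsilon$. Let $L$ bound every $|B'_{sj}|$ on $[0,R]$. Then
$$C_s^{-i}(R-t)\ge\max\{T-Lt,\ -L(R-t)\}\ge\frac{(R-t)(T-2Lt)}{R}.$$
The last expression is the average of the two terms with weights $(R-t)/R$ and $t/R$. Let $i$ bid
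$$Q(t)=\frac{(T-\varepsilon)t+2Lt(R-t)}{R}.$$
A split that gives $t$ to $i$ now costs at least $T-\varepsilon t/R$, with equality at $t=R$. So the unique cheapest split gives everything to $i$.

Letting $\varepsilon\downarrow0$ gives $\pi_i\ge T-\Lambda_i(R)$. Hence the equilibrium's social cost is at most $m=\min_i\Lambda_i(R)$.

If $\Lambda_i'$ is concave, then $\Lambda_i'(\alpha u)\ge\alpha\Lambda_i'(u)$ for $0\le\alpha\le1$. Integrating gives $\Lambda_i(\alpha R)\ge\alpha^2\Lambda_i(R)$. Any routing with shares $\alpha_i$ therefore costs at least $m\sum_i\alpha_i^2\ge m/N$. This proves the upper bound.

For the lower bounds, take $R=1$ and $\Lambda_i(t)=t^q$ with $q\ge2$. Let every relay bid $B(t)=1-(1-t)^q$ on $[0,1]$, and $B(t)=1$ beyond. This bid is concave and hence subadditive, so sending everything to one relay is a cheapest split. All profits are then zero.

A deviator that receives $t$ is paid at most $B(1)-B(1-t)=t^q$, which is its cost. So this is an equilibrium. It costs $1$, while the optimal, even split costs $N^{1-q}$. The ratio $N^{q-1}$ equals $N$ at $q=2$ and is unbounded as $q\to\infty$. ∎
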